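\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,includeheadfoot]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Maj}{\mathfrak M}
\newcommand{\Min}{\mathfrak m}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\eps}{\varepsilon}

\title[Maximal estimates for Weyl sums via progressions]
{$L^p$ maximal estimates for higher-degree Weyl sums via arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L15, 11P55, 42B25}
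\keywords{Weyl sums, maximal estimates, large values, Vinogradov mean value theorem}

\begin{document}
\begin{abstract}
Let $k\ge5$ and $P_k=k(k+1)(k+3)/(3k+5)$. We prove that
\[
 \Bigl\|\sup_{t\in\T}\Bigl|\sum_{n=1}^Ne(nx+n^kt)\Bigr|\Bigr\|_{L^p(\T)}
 \ll_{k,\eps}N^{1-1/P_k+\eps}\qquad(1\le p\le P_k),
\]
and that this norm has order exactly $N^{1-1/p}$ for $p>P_k$.
The threshold $P_k\sim k^2/3$ is smaller, for every $k\ge5$, than the
threshold $k(k+1)/2$ of Chen, Miao, Yuan and Zhao, and above it there is no
loss of $N^\eps$. The proof restricts many large Weyl sums to short
progressions with prime difference. We show that the resulting coefficient
vectors are essentially distinct, even when they come from different sums, and
count them with the Vinogradov mean value theorem. A maximal estimate with
arbitrary coefficients follows.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
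Put $\T=\R/\Z$ and $e(z)=e^{2\pi iz}$. For a fixed degree $k\ge2$, consider
\[
 S_N(x,t)=\sum_{n=1}^Ne(nx+n^kt),\qquad \W_N(x)=\sup_{t\in\T}|S_N(x,t)|.
\]
The problem is to find the size of $\W_N$ in $L^p(\T)$. The points $t=0$,
$|x|\le1/(10N)$ give
\begin{equation}\label{eq:lower}
 \|\W_N\|_{L^p(\T)}\gg N^{1-1/p}.
\end{equation}

For $k=2$, Barron~\cite{barron} obtained the bound $N^{3/4+\eps}$ in $L^4$,
and Baker~\cite{baker} found the exact order of every $L^p$ norm.
Baker, Chen and Shparlinski~\cite{bcs} treated general polynomial phases.
For $k\ge3$, Chen, Miao, Yuan and Zhao~\cite{cmyz1} showed that the norm is
at least $N^{3/4-o(1)}$ for every $p\ge1$. One therefore expects that
\begin{equation}\label{eq:conj}
 \|\W_N\|_{L^p(\T)}\ll N^{\max\{1-1/K,\,1-1/p\}+\eps}
 \qquad(1\le p<\infty)
\end{equation}
holds with $K=4$. In~\cite{cmyz1}, pointwise Weyl estimates were used to
prove~\eqref{eq:conj} with $K=\min\{2^{k-1},k(k-1)\}$, which settles $k=3$.
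The same authors~\cite[Theorem~1.1]{cmyz2} recently reached
\[
 K=K_k=\min\{2^{k-1},k(k+1)/2\}
\]
by means of a mixed moment on the minor arcs. To our knowledge this is the
best result available. We lower the leading constant from $1/2$ to $1/3$.

\begin{theorem}\label{thm:main}
Let $k\ge5$ be an integer, and put
\[
 P_k=\frac{k(k+1)(k+3)}{3k+5}.
\]
Then
\begin{alignat}{2}
 \|\W_N\|_{L^p(\T)}&\ll_{k,\eps}N^{1-1/P_k+\eps}
   &\qquad&(1\le p\le P_k,\ \eps>0),\label{eq:main1}\\
 \|\W_N\|_{L^p(\T)}&\asymp_{k,p}N^{1-1/p}
   &&(P_k<p<\infty).\label{eq:main2}
\end{alignat}
\end{theorem}

\begin{remark}
(i) We have $P_k\le\frac45K_k$ for all $k\ge5$, and
$P_k=\frac13k^2+\frac79k+O(1)$. The first values, rounded up, are as follows.
\[
\begin{array}{c|cccccc}
 k&5&6&7&8&9&10\\ \hline
 K_k&15&21&28&36&45&55\\
 P_k&12&16.44&21.54&27.32&33.75&40.86
\end{array}
\]
The exponent of $N$ in~\cite{cmyz2} is thus reduced whenever $p<K_k$, and
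the factor $N^\eps$ is removed whenever $p\ge K_k$.

\noindent(ii) The theorem does not give the expected value $K=4$
in~\eqref{eq:conj}, and it says nothing new for $k=4$.
Remark~\ref{rem:limit} explains why our argument cannot go below $k(k+1)/3$.
\end{remark}

We describe the proof for a sum over $X<n\le2X$. Suppose that this sum has
size at least $\delta X$ at $R$ points $(x_i,t_i)$, where the $x_i$ are
$X^{-1}$-separated and the $t_i$ lie on the minor arcs. Substitute $n=r+qm$,
with $r\asymp X$, with $q\asymp Q$ prime, and with $1\le m\le M\asymp X/Q$.
Each triple $(i,q,r)$ gives a Weyl sum of degree $k$ in $m$, and on average
these sums have size $\gg\delta M$. By the Vinogradov mean value
theorem~\cite{bdg,wooley-nested}, there are at most $\delta^{-k(k+1)}M^\eps$
essentially different sums of that size. If the triples give essentially
different sums, it follows that
\begin{equation}\label{eq:heur}
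 RXQ\ll\delta^{-k(k+1)}X^\eps .
\end{equation}
Translations alone, that is $q=1$, lead to the exponent $k(k+1)/2$.
We prove~\eqref{eq:heur} with $Q\asymp X^{(k-1)/(k+3)}$.

The difficulty is that nothing is known about how $t_i$ depends on $x_i$, so
coincidences between different indices $i$ have to be controlled. When the two
progressions differ, we eliminate one of the two times. The other then has a
rational approximation which, for most $q$, is impossible on the minor arcs.
When the progressions agree, $t_i-t_{i'}$ is essentially a fraction with
denominator $q^\nu$. The cases $\nu\le1$ are rare by almost orthogonality,
while for $\nu\ge2$ only a few values of $r$ can occur.

Several ingredients are classical. The shift $n\mapsto n+qm$ goes back to
Vinogradov and underlies Burgess's method~\cite{burgess}, in which one also
counts coincidences between pairs $(q,r)$. Heath-Brown and Pierce~\cite{hbp}
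combined that method with the Vinogradov mean value theorem. The spacing of
translated coefficient vectors is Vinogradov's route from mean values to Weyl
sums; see~\cite[Chapter~5]{vaughan}, and~\cite{wooley,hu,cmyz2} for later
forms. The almost orthogonality argument is that of Hal\'asz and
Montgomery~\cite{montgomery}. Chow and Dietmann~\cite{chow-dietmann} use it
for a related purpose, on the fibres of $t\mapsto m^kt$.

By duality, Theorem~\ref{thm:main} also applies to arbitrary coefficients.

\begin{corollary}\label{cor:coeff}
Let $k\ge5$ and $2P_k<p<\infty$. For all complex numbers $a_n$,
\begin{equation}\label{eq:coeff}
 \Bigl\|\sup_{t\in\T}\Bigl|\sum_{n=1}^Na_ne(nx+n^kt)\Bigr|\Bigr\|_{L^p(\T)}
 \ll_{k,p}N^{1/2-1/p}\Bigl(\sum_{n=1}^N|a_n|^2\Bigr)^{1/2}.
\end{equation}
If $f\in H^s(\T)$ with $s>\frac12-\frac1{2P_k}$, then
$\sum_{n\in\Z}\widehat f(n)e(nx+n^kt)\to f(x)$ as $t\to0$, for almost every $x$.
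\end{corollary}

The bound~\eqref{eq:coeff} is sharp by~\eqref{eq:lower}. The same deduction
from~\cite{cmyz2} gives $k(k+1)$ in place of $2P_k$, with a loss of $N^\eps$.

Section~\ref{sec:large} contains the proof of~\eqref{eq:heur}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and
Corollary~\ref{cor:coeff} in Section~\ref{sec:coeff}.
Appendix~\ref{app} proves a pointwise bound near rational times.

Without a subscript, $\|u\|$ is the distance from $u$ to $\Z$.
Implicit constants may depend on $k$, $p$ and $\eps$, and the value of the
small positive number $\eps$ may change between occurrences.

\section{A large value estimate on the minor arcs}\label{sec:large}
From now on $k\ge5$. Put
\[
 \theta=\frac{k-1}{k+3},\qquad \ell=\lfloor k/2\rfloor,\qquad
 \rho=k(k+1),\qquad \kappa=k!,
\]
so that $P_k=\rho/(2+\theta)$. We shall use only the following properties of
these numbers:
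\begin{equation}\label{eq:param}
 \frac12\le\theta\le1-\frac2k,\qquad (\ell+2)\theta\le\ell,\qquad
 (2\ell+1)\theta<k-2,\qquad P_k>2k.
\end{equation}
The second holds because $\ell\ge(k-1)/2$. The third reads $5/2<3$ when $k=5$;
for $k\ge6$ its left side is at most $(k+1)\theta=k-3+8/(k+3)$. The last
follows from $P_k>k(k+1)/3$.

For an integer $X\ge2$, let
\[
 S_X^*(x,t)=\max_{I\subseteq(X,2X]}\Bigl|\sum_{n\in I}e(nx+n^kt)\Bigr|,
\]
where $I$ runs over intervals. Let $\Maj=\Maj(X)$ be the set of $t\in\T$ for
which some reduced fraction $a/d$, with $d\ge1$, satisfies
\begin{equation}\label{eq:major}
 d+X^k|dt-a|\le X^{1+\theta},
\end{equation}
and put $\Min=\T\setminus\Maj$. These major arcs are considerably larger than
the usual ones. They are handled by the next lemma, which is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:pointwise}
Let $(a,d)=1$ and $h=d+X^k|dt-a|\le X^2$. Then
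\[
 S_X^*(x,t)\ll X\bigl(h+X\|dx\|\bigr)^{-1/k+\eps}+h^{1/2}X^\eps.
\]
\end{lemma}

The purpose of this section is to prove the following estimate.

\begin{proposition}\label{prop:large}
Let $X^{-1/P_k}\le\delta\le1$. Suppose that the points
$(x_i,t_i)\in\T\times\Min$, $1\le i\le R$, satisfy
\[
 S_X^*(x_i,t_i)\ge\delta X,\qquad \|x_i-x_{i'}\|\ge X^{-1}\quad(i\ne i').
\]
Then $R\ll\delta^{-\rho}X^{-1-\theta+\eps}$.
\end{proposition}

The separation gives $R\le X$, so we may assume that $X$ is large. Set
\[
 Q=cX^\theta,\qquad M=\lfloor X/(4Q)\rfloor,
\]
where $c=c(k)\in(0,1)$ is a small constant chosen in the proof of
Lemma~\ref{lem:different}. By~\eqref{eq:param},
\begin{equation}\label{eq:QM}
 X/8\le QM\le X/4,\qquad Q^2M^{-\ell}\le8^\ell c^{\ell+2}.
\end{equation}

\subsection{Restriction to progressions}
For $\ba\in\T^k$, put
\[
 f_M^*(\ba)=\max_{J\subseteq[1,M]}
 \Bigl|\sum_{m\in J}e(\alpha_1m+\dots+\alpha_km^k)\Bigr|,
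\]
where $J$ runs over intervals, and let $f_M(\ba)$ be the sum over all
$1\le m\le M$. The Vinogradov mean value theorem
(\cite[Theorem~1.1]{bdg}, \cite[Corollary~1.3]{wooley-nested}) states, at the
critical exponent, that
\begin{equation}\label{eq:vmvt}
 \int_{\T^k}|f_M(\ba)|^\rho\,d\ba\ll M^{\rho/2+\eps}.
\end{equation}
Let $\mathcal B$ be a partition of $\T^k$ into $M^{\rho/2}$ boxes with side
lengths $M^{-1},\dots,M^{-k}$.

\begin{lemma}\label{lem:boxes}
We have $\sum_{B\in\mathcal B}\sup_{\ba\in B}f_M^*(\ba)^\rho\ll M^{\rho+\eps}$.
\end{lemma}
\begin{proof}
If $\ba$ and $\boldsymbol\beta$ lie in the same box, the difference of their
phases has total variation $O(1)$ on $[1,M]$. Partial summation gives
$f_M^*(\ba)\ll f_M^*(\boldsymbol\beta)$. The sum in the lemma is therefore
$\ll M^{\rho/2}\int_{\T^k}(f_M^*)^\rho$. Detecting the interval $J$ by
orthogonality, we find that
\[
 f_M^*(\ba)\le\int_\T|f_M(\alpha_1+y,\alpha_2,\dots,\alpha_k)|
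 \min\{M,\|y\|^{-1}\}\,dy.
\]
By Minkowski's inequality, $\|f_M^*\|_{L^\rho}\ll(\log 2M)\|f_M\|_{L^\rho}$.
Now apply~\eqref{eq:vmvt}.
\end{proof}

Call a pair of integers $(q,r)$ \emph{admissible} if
\[
 q\text{ is prime},\qquad Q<q\le2Q,\qquad X/2<r\le2X,\qquad q\nmid r.
\]
The nonconstant coefficients of $x(r+qm)+t(r+qm)^k$, as a polynomial in $m$,
form the vector $\ba(x,t;q,r)\in\T^k$ given by
\[
 \alpha_1=qx+ktqr^{k-1},\qquad
 \alpha_j=\binom kj tq^jr^{k-j}\quad(2\le j\le k).
\]

\begin{lemma}\label{lem:average}
For each $i\le R$ and each prime $q\in(Q,2Q]$,
\[
 \sum_{r:\ (q,r)\ \mathrm{admissible}}f_M^*\bigl(\ba(x_i,t_i;q,r)\bigr)
 \ge\tfrac12\delta MX.
\]
\end{lemma}
\begin{proof}
Since $qM\le X/2$, each $n\in(X,2X]$ has exactly $M$ representations $n=r+qm$
with $1\le m\le M$ and $X/2<r\le2X$. For fixed $r$, the condition $r+qm\in I$
confines $m$ to an interval. Hence
\[
 \delta MX\le MS_X^*(x_i,t_i)\le\sum_{X/2<r\le2X}f_M^*\bigl(\ba(x_i,t_i;q,r)\bigr).
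\]
The multiples of $q$ contribute at most $2MX/Q$. This is less than
$\delta MX/2$, because $\delta Q\ge cX^{1/2-1/(2k)}$.
\end{proof}

\subsection{The structure of collisions}
Let $(q,r)$ and $(q',r')$ be admissible. We say that $(x,t,q,r)$ and
$(x',t',q',r')$ \emph{collide} if
\[
 \|\alpha_j(x,t;q,r)-\alpha_j(x',t';q',r')\|\le M^{-j}\qquad(1\le j\le k).
\]
This is the case whenever the two vectors lie in the same box of $\mathcal B$.
The following observation removes the powers of $r$ from such inequalities.

\begin{lemma}\label{lem:geometric}
Let $(q,r)$ be admissible, let $n\ge1$ be an integer, and let
$0<\eta<1/(18Q)$. If $\omega\in\R$ satisfies
\[
 \|\omega q^jr^{n-j}\|\le\eta M^{-j}\qquad(0\le j\le n),
\]
then $\|\omega\|\le\eta r^{-n}$.
\end{lemma}
\begin{proof}
Choose $w_j\equiv\omega q^jr^{n-j}\pmod1$ with $|w_j|\le\eta M^{-j}$. For
$0\le j<n$, the number $rw_{j+1}-qw_j$ is an integer. Its absolute value is
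at most $\eta(r/M+q)\le18Q\eta<1$, so it vanishes. Thus $w_j=w_0(q/r)^j$.
With $\omega_0=w_0r^{-n}$, both $(\omega-\omega_0)r^n$ and
$(\omega-\omega_0)q^n$ are integers. Since $(q,r)=1$, so is $\omega-\omega_0$.
\end{proof}

We first treat different progressions. Note that the point $(x',t')$ in the
next lemma is arbitrary.

\begin{lemma}\label{lem:different}
There is $\gamma=\gamma(k)>0$ with the following property. For every
$t\in\Min$ there is a set $\mathcal E(t)$ of $O(1+QX^{-\gamma})$ primes such
that, if $(x,t,q,r)$ and $(x',t',q',r')$ collide and $q\notin\mathcal E(t)$,
then $(q',r')=(q,r)$.
\end{lemma}
\begin{proof}
Fix a real representative of $t$. Until $c$ is chosen below, the implicit
constants are independent of $c$. Suppose that there is a collision with
$(q',r')\ne(q,r)$, and put
\[
 D=qr'-q'r.
\]
If $D=0$, then $q\mid q'r$, so $q=q'$ and $r=r'$. Hence $1\le|D|\le4QX$.

Since $\binom kj$ divides $\kappa$, there are real numbers $u_j$ with
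\[
 u_j\equiv\kappa\bigl(tq^jr^{k-j}-t'q'^jr'^{k-j}\bigr)\pmod1,\qquad
 |u_j|\le\kappa M^{-j}\qquad(2\le j\le k).
\]
The time $t'$ cancels in the combination $r'u_{j+1}-q'u_j$, which is congruent
to $\kappa Dtq^jr^{k-1-j}$. As $r'/M\ll Q$, we obtain
\[
 \|\kappa Dtq^jr^{k-1-j}\|\ll QM^{-j}\qquad(2\le j\le k-1).
\]
We apply Lemma~\ref{lem:geometric} to the inequalities with $j\ge\ell$, taking
$\omega=\kappa Dtq^\ell$, $n=k-1-\ell$ and $\eta\asymp QM^{-\ell}$.
By~\eqref{eq:QM}, the condition on $\eta$ holds if $c$ is small. This gives
\[
 \|\kappa Dtq^\ell\|\ll QM^{-\ell}X^{-(k-1-\ell)}\ll Q^{\ell+1}X^{1-k}.
\]
There is therefore a reduced fraction $a/d$ such that
\begin{equation}\label{eq:approx}
 d\mid\kappa Dq^\ell,\qquad |t-a/d|\ll QX^{1-k}/|D|.
\end{equation}
If $q\nmid d$, then $d\mid\kappa D$, and
$d+X^k|dt-a|\ll QX=cX^{1+\theta}$. We now fix $c$ so small that this
contradicts $t\in\Min$. Consequently $q\mid d$.

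By~\eqref{eq:approx}, there is a constant $C=C(k)$ such that
\begin{equation}\label{eq:rectangle}
 1\le d\le\Delta:=CXQ^{\ell+1},\qquad |dt-a|\le\xi:=CQ^{\ell+1}X^{1-k}.
\end{equation}
Let $\mathcal E(t)$ consist of the primes in $(Q,2Q]$ dividing the denominator
of some reduced fraction that satisfies~\eqref{eq:rectangle}. We have shown
that $q\in\mathcal E(t)$, and it remains to bound the size of this set.

The vectors $(d,dt-a)$ in question belong to a lattice of determinant one.
They lie in $(0,\Delta]\times[-\xi,\xi]$ and have distinct slopes. Order them
by slope. Consecutive vectors span triangles with the origin; these have
disjoint interiors and area at least $1/2$. So there are at most $1+4\Delta\xi$
fractions. Each denominator has $O(1)$ prime factors exceeding $Q$. Finally,
\[
 \Delta\xi\ll Q^{2\ell+2}X^{2-k}\le QX^{-\gamma},\qquad
 \gamma=k-2-(2\ell+1)\theta,
\]
and $\gamma>0$ by~\eqref{eq:param}.
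\end{proof}

We turn to collisions along one progression.

\begin{lemma}\label{lem:same}
There is $C_0=C_0(k)$ such that, if $(x,t,q,r)$ and $(x',t',q,r)$ collide, then
\begin{equation}\label{eq:same}
 \|\kappa(t-t')-a/q^\nu\|\le C_0X^{-k}
\end{equation}
for some integers $0\le\nu\le\ell$ and $a$ with $(a,q^\nu)=1$. Moreover,
\begin{alignat}{2}
 \|\kappa q(x-x')\|&\ll M^{-1}&\qquad&\text{if }\nu=0,\label{eq:nu0}\\
 \|ar^{k-\nu+1}/q+z\|&\ll M^{-1}&&\text{if }\nu\ge2,\label{eq:nu2}
\end{alignat}
where $z=(k-1)!\,q(x-x')$ for $\nu=2$, and $z=0$ for $\nu\ge3$.
\end{lemma}
\begin{proof}
Put $\tau=\kappa(t-t')$. The collision implies that
\begin{equation}\label{eq:tau}
 \begin{gathered}
 \|(k-1)!\,q(x-x')+\tau qr^{k-1}\|\le\kappa M^{-1},\\
 \|\tau q^jr^{k-j}\|\le\kappa M^{-j}\qquad(2\le j\le k).
 \end{gathered}
\end{equation}
Lemma~\ref{lem:geometric}, with $\omega=\tau q^\ell$, $n=k-\ell$ and
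$\eta=\kappa M^{-\ell}$, shows that $\|\tau q^\ell\|\ll Q^\ell X^{-k}$.
This gives~\eqref{eq:same}. Replacing $\tau$ by $a/q^\nu$ changes
$\tau q^jr^{k-j}$ by $O(M^{-j})$ modulo one. If $\nu=0$, the first inequality
in~\eqref{eq:tau}, multiplied by $k$, now yields~\eqref{eq:nu0}. If $\nu=2$,
that same inequality yields~\eqref{eq:nu2}. If $\nu\ge3$, we
obtain~\eqref{eq:nu2} from the second inequality with $j=\nu-1$.
\end{proof}

\subsection{Counting collisions}
Say that a prime $q\in(Q,2Q]$ is \emph{resonant for $i$} if there are an
index $i'$ and an integer $a$ with $q\nmid a$ and
\[
 \|\kappa(t_i-t_{i'})-a/q\|\le C_0X^{-k}.
\]
The fact that the sums are large at all the points limits the cases $\nu=0$
and $\nu=1$ of~\eqref{eq:same}.

\begin{lemma}\label{lem:neighbours}
Fix $i\le R$.

\noindent\textup{(i)} There are $O(X^{1/k})$ indices $i'$ with
$\|\kappa(t_i-t_{i'})\|\le C_0X^{-k}$.

\noindent\textup{(ii)} There are $O(X^{1/k})$ primes that are resonant for $i$.
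\end{lemma}
\begin{proof}
Let $(y_j,s_j)$, $1\le j\le V$, be any list of points with
$S_X^*(y_j,s_j)\ge\delta X$. For suitable intervals $I_j$ and numbers
$\zeta_j$ of modulus one,
\[
 V\delta X\le\sum_{X<n\le2X}\ \sum_{j=1}^V\zeta_j\mathbf 1_{I_j}(n)e(ny_j+n^ks_j).
\]
Apply the Cauchy--Schwarz inequality in $n$. Since $I_j\cap I_{j'}$ is an
interval, we get
\begin{equation}\label{eq:gram}
 V\delta^2X\le\max_j\sum_{j'=1}^VS_X^*(y_j-y_{j'},s_j-s_{j'}).
\end{equation}

For (i), list the points $(x_{i'},t_{i'})$ concerned. If
$\|\kappa s\|\ll X^{-k}$, then splitting into residue classes modulo $\kappa$
and summing by parts gives $S_X^*(y,s)\ll\min\{X,\|\kappa y\|^{-1}\}$.
An arc of length $X^{-1}$ contains $\kappa x_{i'}$ for only $O(1)$ indices
$i'$. The right side of~\eqref{eq:gram} is therefore $O(X\log X)$. Hence
$V\ll\delta^{-2}\log X\ll X^{1/k}$, because $2/P_k<1/k$.

For (ii), choose one index $i'$ for each resonant prime, and list the
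corresponding points. For distinct resonant primes $q$ and $q'$, the
difference of the two times is $A/(\kappa qq')+O(X^{-k})$ with $(A,qq')=1$.
The reduced denominator $d$ of this fraction satisfies
$qq'\mid d\mid\kappa qq'$. Lemma~\ref{lem:pointwise} applies with
$h\asymp Q^2$. As $X^{1/2}\ll Q\le X^{1-2/k}$, every term of~\eqref{eq:gram}
with $j'\ne j$ is $O(X^{1-1/k+\eps})$. Thus
\[
 V\delta^2X\ll X+VX^{1-1/k+\eps}.
\]
Since $\delta^2\ge X^{-2/P_k}$ and $2/P_k<1/k$, the last term can be absorbed
on the left when $\eps$ is small. So $V\ll\delta^{-2}\le X^{1/k}$.
\end{proof}

Let $\mathcal T$ be the set of triples $(i,q,r)$ such that $(q,r)$ is
admissible, $q\notin\mathcal E(t_i)$, and $q$ is not resonant for $i$.
We identify $(i,q,r)$ with $(x_i,t_i,q,r)$.

\begin{lemma}\label{lem:energy}
The number of ordered pairs of elements of $\mathcal T$ that collide is $O(RXQ)$.
\end{lemma}
\begin{proof}
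By Lemma~\ref{lem:different}, such a pair has the form $(i,q,r)$, $(i',q,r)$.
Apply Lemma~\ref{lem:same}. The case $\nu=1$ does not occur, because $q$ is
not resonant for $i$.

Suppose that $\nu=0$. By~\eqref{eq:nu0}, there is an integer $b$ with
\[
 \|\kappa(x_i-x_{i'})-b/q\|\ll X^{-1}.
\]
If $q\mid b$, each $i$ allows $O(1)$ values of $i'$, and the contribution is
$O(RXQ)$. This includes the diagonal. If $q\nmid b$, then different primes $q$
give different reduced fractions, at mutual distance at least $(2Q)^{-2}$.
Each pair $(i,i')$ then allows $O(1+Q^2/X)=O(Q^2/X)$ primes. By
Lemma~\ref{lem:neighbours}(i), the contribution is
\[
 \ll R\cdot X^{1/k}\cdot\frac{Q^2}X\cdot X\ll RXQ.
\]

Suppose that $\nu\ge2$. Two fractions $a/q^\nu$ with $\nu\le\ell$ that are
distinct modulo one are at distance at least $(2Q)^{-2\ell}$, and this exceeds
$2C_0X^{-k}$. By~\eqref{eq:same}, the pair $(i,i')$ therefore determines $q$,
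$\nu$ and $a\bmod q^\nu$, and hence also $z$. Condition~\eqref{eq:nu2} leaves
$O(1+Q/M)$ possibilities for $ar^{k-\nu+1}$ modulo $q$. Since $q$ is prime and
$q\nmid a$, each arises from at most $k$ residues $r$ modulo $q$. The number of
integers $r$ is thus
\[
 \ll\Bigl(1+\frac QM\Bigr)\frac XQ\ll Q,
\]
where we used $Q^2\gg X$. This case contributes $O(R^2Q)$, and $R\le X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We may assume that $R\ge1$. By Lemmas~\ref{lem:different}
and~\ref{lem:neighbours}(ii), for each $i$ the definition of $\mathcal T$
excludes only $o(Q/\log X)$ primes from $(Q,2Q]$. The prime number theorem and
Lemma~\ref{lem:average} give
\[
 \sum_{(i,q,r)\in\mathcal T}f_M^*\bigl(\ba(x_i,t_i;q,r)\bigr)
 \gg\frac{\delta M\cdot RXQ}{\log X}.
\]
For $B\in\mathcal B$, let $n(B)$ be the number of triples in $\mathcal T$
whose vector lies in $B$. These numbers are integers, so
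Lemma~\ref{lem:energy} implies
\[
 \sum_Bn(B)^{\rho/(\rho-1)}\le\sum_Bn(B)^2\ll RXQ.
\]
By H\"older's inequality and Lemma~\ref{lem:boxes},
\[
 \frac{\delta M\cdot RXQ}{\log X}\ll\sum_Bn(B)\sup_Bf_M^*
 \ll(RXQ)^{1-1/\rho}M^{1+\eps}.
\]
Hence $RXQ\ll\delta^{-\rho}X^\eps$, which is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Write
\[
 W_X^{\Min}(x)=\sup_{t\in\Min}S_X^*(x,t),\qquad
 W_X^{\Maj}(x)=\sup_{t\in\Maj}S_X^*(x,t),
\]
an empty supremum being zero. Both functions are lower semicontinuous and at
most $X$.

\subsection{The minor arcs}
\begin{lemma}\label{lem:minor}
For $p>P_k$, we have $\|W_X^{\Min}\|_{L^p(\T)}\ll X^{1-1/p}$.
\end{lemma}
\begin{proof}
Let $X^{-1/P_k}\le\delta\le1$, and choose a maximal $X^{-1}$-separated subset
$x_1,\dots,x_R$ of $\{W_X^{\Min}>\delta X\}$. For each $i$ choose $t_i\in\Min$
with $S_X^*(x_i,t_i)\ge\delta X$. Proposition~\ref{prop:large} shows that
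\[
 \bigl|\{W_X^{\Min}>\delta X\}\bigr|\le2R/X\ll\delta^{-\rho}X^{-2-\theta+\eps}.
\]
Sum over dyadic values of $\delta$. The set where $W_X^{\Min}\le X^{1-1/P_k}$
is estimated trivially, using $\rho/P_k=2+\theta$. We obtain
\[
 \int_\T(W_X^{\Min})^\rho\,dx\ll X^{\rho-2-\theta+\eps},
 \qquad\text{that is,}\qquad
 \|W_X^{\Min}\|_{L^\rho(\T)}\ll X^{1-1/P_k+\eps}.
\]
For $P_k<p\le\rho$, take $\eps=1/P_k-1/p$ in the second form. For $p>\rho$,
the first form and $W_X^{\Min}\le X$ give
$\int_\T(W_X^{\Min})^p\,dx\ll X^{p-2-\theta+\eps}\ll X^{p-1}$.
\end{proof}

\subsection{The major arcs}
\begin{lemma}\label{lem:major}
For $p>2k$, we have $\|W_X^{\Maj}\|_{L^p(\T)}\ll X^{1-1/p}$.
\end{lemma}
\begin{proof}
Fix $\sigma$ with $2/p<\sigma<1/k$. For $t\in\Maj$,
Lemma~\ref{lem:pointwise} applies with $d\le h\le X^{1+\theta}\le X^{2-2/k}$.
Therefore
\[
 W_X^{\Maj}(x)\ll X\sup_{d\ge1}\bigl(d+X\|dx\|\bigr)^{-\sigma}+X^{1-\sigma}.
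\]
The last term is at most $X^{1-1/p}$. The map $x\mapsto dx$ preserves measure
on $\T$, so
\[
 \sum_{d\ge1}\int_\T\bigl(d+X\|dx\|\bigr)^{-\sigma p}\,dx
 \ll X^{-1}\sum_{d\ge1}d^{1-\sigma p}\ll X^{-1}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
A dyadic decomposition of the range of summation gives
\[
 \W_N\le2+\sum_{\substack{X=2^j\\2\le X<N}}\bigl(W_X^{\Min}+W_X^{\Maj}\bigr).
\]
Let $p>P_k$. Then $p>2k$, so Lemmas~\ref{lem:minor} and~\ref{lem:major} both
apply. Summing a geometric series, we get $\|\W_N\|_{L^p(\T)}\ll N^{1-1/p}$.
Together with~\eqref{eq:lower}, this proves~\eqref{eq:main2}. If $p\le P_k$,
we bound the $L^p$ norm by the $L^{p_1}$ norm, with $p_1>P_k$ chosen so that
$1/p_1\ge1/P_k-\eps$. This proves~\eqref{eq:main1}.\qed

\begin{remark}\label{rem:limit}
The proof works for any $\theta$ satisfying~\eqref{eq:param}, with
$k(k+1)/(2+\theta)$ in place of $P_k$. For even $k\ge10$ one may take
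$\theta=k/(k+4)$, which gives the slightly smaller threshold
$k(k+1)(k+4)/(3k+8)$. On the other hand, there are only $O(X^3)$ triples
$(i,q,r)$. An inequality of the form~\eqref{eq:heur} therefore cannot give a
threshold below $k(k+1)/3$, and $P_k$ is within $O(k)$ of this limit.
\end{remark}

\section{Extension to arbitrary coefficients}\label{sec:coeff}
We prove Corollary~\ref{cor:coeff} by the linearization method of Kolmogorov,
Seliverstov and Plessner. For a measurable function $t\colon\T\to\T$, put
\[
 Ta(x)=\sum_{n=1}^Na_ne\bigl(nx+n^kt(x)\bigr).
\]
The kernel of $TT^*$ is $S_N(x-y,t(x)-t(y))$, whose modulus is at most
$\W_N(x-y)$. With $p'$ the conjugate exponent, Young's inequality
and~\eqref{eq:main2} give
\[
 \|T\|_{\ell^2\to L^p}^2=\|TT^*\|_{L^{p'}\to L^p}
 \le\|\W_N\|_{L^{p/2}(\T)}\ll N^{1-2/p}\qquad(p>2P_k).
\]
This bound does not depend on the function $t$, so~\eqref{eq:coeff} follows.
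The substitution $(x,t)\mapsto(-x,(-1)^kt)$ gives the same estimate for
negative frequencies.

If $s>\frac12-\frac1{2P_k}$, choose $p>2P_k$ with $s>\frac12-\frac1p$.
Summing~\eqref{eq:coeff} over dyadic blocks of frequencies shows that the
maximal operator is bounded from $H^s(\T)$ to $L^p(\T)$. Convergence holds for
trigonometric polynomials, and hence almost everywhere for each $f\in H^s(\T)$
by density.\qed

\appendix
\section{Weyl sums near rational times}\label{app}
We prove Lemma~\ref{lem:pointwise} by adapting the completion argument
of~\cite[Theorem~4.1]{vaughan} to a phase with a linear term. Put
\[
 c_d(a,b)=\frac1d\sum_{u\bmod d}e\Bigl(\frac{au^k+bu}d\Bigr).
\]
For $(a,d)=1$ we have the classical estimates
\cite[Theorem~7.1 and Lemma~4.1]{vaughan}
\begin{equation}\label{eq:complete}
 c_d(a,b)\ll d^{-1/k+\eps},\qquad c_d(a,b)\ll d^{-1/2+\eps}(b,d).
\end{equation}

Fix an interval $I\subseteq(X,2X]$. Write $\beta=t-a/d$ and $Z=1+X^k|\beta|$,
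so that $h=dZ$. Orthogonality gives
\begin{equation}\label{eq:completion}
 \sum_{n\in I}e(nx+n^kt)=\sum_{b\bmod d}c_d(a,b)F(x-b/d),
\end{equation}
where $F(y)=\sum_{n\in I}e(ny+n^k\beta)$. We have
\begin{equation}\label{eq:F}
 F(y)\ll Z^{1/2}+XZ^{-1/2},\qquad
 F(y)\ll\|y\|^{-1}\quad\text{if }\|y\|\ge k2^kZ/X.
\end{equation}
The first bound is trivial for $Z\le2$. For $Z>2$ it is van der Corput's
second derivative test~\cite[Theorem~2.2]{gk}, since the second derivative of
the phase has size $Z/X^2$. The second bound is the Kusmin--Landau
inequality~\cite[Theorem~2.1]{gk}: in the stated range, the first derivative
is monotone and stays at distance at least $\|y\|/2$ from $\Z$.

Together, these bounds give $F(y)\ll Z^{1/2}+X(Z+X\|y\|)^{-1/2}$ for all $y$.
Put $Y=h+X\|dx\|$. Since $\|x-b/d\|\ge\|dx\|/d$, it follows that
\[
 F^*:=\max_b|F(x-b/d)|\ll Z^{1/2}+X(Y/d)^{-1/2}.
\]

Let $g\mid d$. The points $y=x-b/d$ with $g\mid b$ are equally spaced on $\T$,
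with spacing $g/d$. At most two of them have $\|y\|<g/d$, and we bound these
terms by $F^*$. Among the others, $O((d/g)\min\{1,Z/X\})$ have
$\|y\|<k2^kZ/X$. We use the first bound in~\eqref{eq:F} for these points and
the second bound for the rest. As $d\le X^2$, this gives
\[
 \sum_{\substack{b\bmod d\\g\mid b}}|F(x-b/d)|
 \ll F^*+\frac dg\bigl(Z^{1/2}+\log X\bigr).
\]
Now group the terms of~\eqref{eq:completion} according to $g=(b,d)$.
Use the first estimate in~\eqref{eq:complete} with the term $F^*$ and the
second with the remaining term. The divisor bound yields
\[
 \begin{aligned}
 S_X^*(x,t)&\ll d^{-1/k+\eps}F^*+d^{1/2+\eps}\bigl(Z^{1/2}+\log X\bigr)\\
 &\ll Xd^{-1/k+\eps}(Y/d)^{-1/2}+h^{1/2}X^\eps.
 \end{aligned}
\]
Finally $Y\ge d$, so $d^{-1/k+\eps}(Y/d)^{-1/2}\le Y^{-1/k+\eps}$.
This proves Lemma~\ref{lem:pointwise}.\qed

\end{document}
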